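\documentclass[12pt]{amsart}
\numberwithin{equation}{section}
\usepackage{amssymb,amsmath}
\newcommand{\eps}{\varepsilon}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\N{\mathbb N}
\def\diam{\operatorname{diam}}
\def\capa{\operatorname{cap}}
\def\osc{\operatorname*{osc}}
\newtheorem{la}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]

\title[Dimension of escaping sets]{The growth of a quasiregular map and the dimension of its escaping set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $f$ be a quasiregular self-map of $\R^d$ of transcendental type which does not grow too slowly. We bound the Hausdorff dimension of its fast escaping set from below in terms of its growth. The bound is independent of the dilatation, is sharp for $d=2$, and equals $d$ for maps of finite order. Under a mild further hypothesis it also holds for the Julia set. We also show that the packing dimension is $d$, however fast $f$ grows.
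\end{abstract}
\maketitle

\section{Introduction and main results}

Let $d\geq2$. A continuous map $f:\R^d\to\R^d$ of class $W^{1,d}_{\rm loc}$ is {\it $K$-quasiregular} if $|Df|^d\leq K\det Df$ almost everywhere; see~\cite{Ric}. It is of {\it transcendental type} if it has no limit, finite or infinite, at $\infty$. We write $f^n$ for its iterates and put $M(r,f)=\max_{|x|=r}|f(x)|$.

The {\it escaping set} $I(f)$ consists of the points $x$ with $f^n(x)\to\infty$. Such a point belongs to the {\it fast escaping set} $A(f)$ if there is $l$ with $|f^{n+l}(x)|\geq M^n(R,f)$ for all $n$. Here $M^n$ is the $n$th iterate of $r\mapsto M(r,f)$ and $R$ is any large number~\cite{BDF}. The {\it Julia set} $J(f)$ consists of the points $x$ such that the forward orbit of every neighbourhood of $x$ omits only a set of capacity zero. It is closed, completely invariant and infinite~\cite{BN}. We refer to~\cite{BR} for a survey.

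For entire functions, the dimension of these sets is tied to the growth. Extending work of McMullen~\cite{McM}, Bara\'nski~\cite{Bar} and Schubert~\cite{Sch} proved that $\dim J(f)=2$ if $f$ has finite order and lies in the Eremenko--Lyubich class. Bergweiler, Karpi\'nska and Stallard~\cite{BKS} showed for this class that $\dim J(f)\geq1+1/q$ if
\begin{equation}\label{upper}
\limsup_{r\to\infty}\frac{\log\log\log M(r,f)}{\log\log r}\leq q .
\end{equation}
Regularly growing entire functions outside the class were treated in~\cite{BK}.

Much less is known for quasiregular maps. The components of $A(f)$ are unbounded~\cite{BDF}, so $\dim A(f)\geq1$. Full dimension has been obtained for particular maps, such as Zorich maps~\cite{Ber10}. Bergweiler and Tsantaris~\cite{BT} showed that for $d=3$ the dimension of $A(f)$ can be any number in $[1,3]$, and they estimated $\dim J(f)$ under a growth condition. To our knowledge it has remained open whether an upper bound for the growth forces $\dim A(f)>1$, and in particular whether the theorem of Bara\'nski and Schubert has a quasiregular analogue. The basic obstacle is that $f^n$ may have dilatation $K^n$, and maps of large dilatation can distort dimension almost arbitrarily.

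We answer both questions for maps satisfying
\begin{equation}\label{lower}
\lim_{r\to\infty}\frac{\log\log M(r,f)}{\log\log r}=\infty .
\end{equation}
This is the condition under which $J(f)=\partial A(f)$ was proved in~\cite{BFN}. It holds if $f$ has positive lower order. For statements about the Julia set we also assume that
\begin{equation}\label{ring}
J(f)\cap\{x:r\leq|x|\leq2r\}\neq\emptyset\quad\text{for all large }r .
\end{equation}
This holds if $J(f)$ has an unbounded component. It can fail only if $\R^d\setminus J(f)$ has a hollow component in the sense of~\cite{NS}, the analogue of a multiply connected Fatou component.

\begin{thm}\label{thm1}
Let $f:\R^d\to\R^d$ be quasiregular of transcendental type and let $q\geq1$. If \eqref{upper} and \eqref{lower} hold, then
\[
\dim A(f)\geq1+\frac{d-1}{q}.
\]
If \eqref{ring} also holds, then the same estimate is true for $A(f)\cap J(f)$.
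\end{thm}

The bound does not involve $K$. For $d=2$ it is attained by entire functions constructed by Stallard~\cite{Sta}; see~\cite{BKS}. Maps of finite order, that is, with $\log\log M(r,f)=O(\log r)$, satisfy \eqref{upper} with $q=1$.

\begin{cor}\label{cor1}
Let $f:\R^d\to\R^d$ be quasiregular of transcendental type and of finite order. If $f$ has positive lower order, then $\dim A(f)=d$. If $f$ is bounded on a curve tending to $\infty$, then $\dim(A(f)\cap J(f))=d$.
\end{cor}

Every function in the Eremenko--Lyubich class is bounded on such a curve, so the corollary extends the theorem of Bara\'nski and Schubert to all dimensions. For the packing dimension $\dim_P$ no upper bound on the growth is needed. The next result is due to Bergweiler~\cite{Ber12} in the case of entire functions, with $I(f)$ in place of $A(f)$.

\begin{thm}\label{thm2}
Let $f:\R^d\to\R^d$ be quasiregular of transcendental type and satisfy \eqref{lower}. Then $\dim_PA(f)=d$. If \eqref{ring} also holds, then $\dim_P(A(f)\cap J(f))=d$.
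\end{thm}

The plan of the proof comes from~\cite{BKS}. The growth hypothesis gives a set of radii of density one at which the maximum modulus grows regularly. Near points of maximum modulus one then finds `admissible' sets, each containing many preimages of further admissible sets. The tools of~\cite{BKS}, namely the logarithmic change of variable, univalent inverse branches and Koebe's theorem, are not available here.

Instead we arrange that the construction relies on only two properties: having a definite proportion of the volume, and being connected. Both survive pulling back by $f^n$, with a loss that depends on $n$ but not on how fine the sets are. That these properties resist a lowering of dimension is familiar for a single quasiconformal map~\cite{GV,BiT}. In Section~3 we replace the scattered maximum modulus discs of~\cite{BKS} by a connected chain of admissible balls, in the spirit of~\cite{LRW}, and we fill a definite part of each ball with small cells. The dimension estimates follow in Sections 4 and~5.

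\section{Preliminary lemmas}

From now on $f$ is $K$-quasiregular of transcendental type. Thus $f$ is open, discrete and sense-preserving. We write $B(x,r)$ for an open ball, $\mu B$ for the ball concentric with $B$ and $\mu$ times as large, and $|X|$ for Lebesgue measure. Positive constants $c,C$ depend only on $d$ and $K$ unless stated otherwise. Put
\[
u=\log|f|,\qquad h_y(t)=\max_{|x-y|\leq e^t}u(x),\qquad h=h_0,
\]
and $R_k=\{x:e^k\leq|x|\leq e^{k+1}\}$. Each $h_y$ is continuous and strictly increasing. Condition \eqref{lower} says that $\log h(t)/\log t\to\infty$.

The function $u$ is subharmonic for an operator of $d$-Laplace type whose ellipticity constants depend only on $d$ and $K$ \cite[Chapter~14]{HKM}. The first lemma combines the local maximum estimate and the Caccioppoli inequality for subsolutions \cite[Chapter~3]{HKM}.

\begin{la}\label{sub}
Let $t\in\R$ and $v=\max\{u-t,0\}$. For every ball $B$,
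\[
\max_{\overline B}v+\|\nabla v\|_{L^d(B)}\leq C\Bigl(\frac1{|2B|}\int_{2B}v^d\Bigr)^{1/d}.
\]
\end{la}

Let $v_{2B}$ be the mean of $v$ over $2B$. Replacing $t$ by $t+v_{2B}$ and using the Poincar\'e inequality, we obtain
\begin{equation}\label{max}
\max_{\overline B}v\leq v_{2B}+C\|\nabla v\|_{L^d(2B)} .
\end{equation}

The next lemma is Maz'ya's estimate for capacitary potentials \cite[Lemma~6.21]{HKM}, combined with the comparison principle for $b-u$. Here $\capa$ is the conformal capacity.

\begin{la}\label{mazya}
Let $F$ be a compact subset of a ball $B$ and let $a\leq b$. If $u\leq a$ on $F$ and $u\leq b$ on $2B$, then
\[
u\leq b-c\,(b-a)\capa(F,2B)^{1/(d-1)}\quad\text{on }B.
\]
\end{la}

Taking $F=\overline{B(y,e^s)}$, $B=B(y,e^t)$ and $b=h_y(t+1)$, we find that
\begin{equation}\label{convex}
h_y(t+1)-h_y(s)\leq C(t-s+1)\bigl(h_y(t+1)-h_y(t)\bigr)\quad\text{for }s<t.
\end{equation}
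This is our substitute for Hadamard's three circles theorem.

We also need Miniowitz's version of Montel's theorem~\cite{Min}. It says that there is $l=l(d,K)$ with the following property. Suppose that each member of a sequence of $K$-quasiregular maps on a domain omits $l$ points, whose spherical distances from each other and from $\infty$ are uniformly bounded below. Then a subsequence converges locally uniformly to a quasiregular map or to $\infty$. We use it much as in~\cite{BDF}.

\begin{la}\label{cover}
There is $\kappa=\kappa(d,K)$ such that if $B$ is a ball with $\min_{\overline B}u\leq t$ and $\max_{\overline B}u\geq t+\kappa$, then $f(2B)\supset R_k$ for some integer $k\in[t,t+\kappa]$.
\end{la}
\begin{proof}
Otherwise, rescaling the domain and dividing by $e^{\lceil t\rceil}$, we obtain $K$-quasiregular maps $g_j$ on $B(0,2)$ which omit a point in each of $R_2,R_4,\dots,R_{2l}$. On $\overline{B(0,1)}$ they satisfy $\min|g_j|\leq1$ and $\max|g_j|\to\infty$. This contradicts Miniowitz's theorem.
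\end{proof}

The following lemma replaces Koebe's theorem and does not require injectivity. Estimates of this kind are well known for maps of finite degree; compare~\cite{HK}.

\begin{la}\label{dist}
There is $\theta=\theta(d,K)\in(0,1)$ with the following property. Let $B$ be a ball with $\diam f(20B)\leq\Lambda\diam f(B)$. Let $V\subset2B$ be a domain, let $x\in V$ and let $W\subset V$ be open. Then
\begin{equation}\label{dbl}
\diam f(B(x,2\diam V))\leq C\diam f(V),
\end{equation}
\begin{equation}\label{one}
\frac{\diam f(W)}{\diam f(V)}\leq C\Bigl(\frac{\diam W}{\diam V}\Bigr)^{\theta},\qquad
\frac{|f(W)|}{(\diam f(V))^d}\leq C\Bigl(\frac{|W|}{(\diam V)^d}\Bigr)^{\theta},
\end{equation}
where $C$ depends only on $d$, $K$ and $\Lambda$.
\end{la}
\begin{proof}
Normalize so that $B=B(0,1)$, $f(0)=0$ and $\diam f(B)=1$. The $K$-quasiregular maps on $20B$ with this normalization and satisfying the hypothesis form a normal family with nonconstant limits. Local indices are positive, and the local degree is stable under uniform convergence. Hence these maps take each value at most $N=N(d,K,\Lambda)$ times in $14B$.

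Let $\ell=\diam V$ and $\omega=\diam f(V)$, and let $\omega'$ be the maximum of $|f-f(x)|$ on $\overline{B(x,2\ell)}$. Suppose that $\omega'>2\omega$. The domain $V$ contains a continuum of diameter at least $\ell/2$. By the maximum principle, $B(x,3\ell)$ contains another such continuum on which $|f-f(x)|>\omega'/2$. The paths joining the two in $B(x,3\ell)\subset14B$ have modulus at least $c$; see~\cite[\S5]{Vuo}. The $K_O$-inequality \cite[Theorem~II.2.4]{Ric} gives $c\leq CKN(\log(\omega'/2\omega))^{1-d}$, and \eqref{dbl} follows.

By \eqref{dbl}, the Caccioppoli inequality and higher integrability~\cite{ME}, there is $d'=d'(d,K)>d$ such that the $L^{d'}$-norm of $Df$ on $B(x,3\ell/2)$ is at most $C\omega\ell^{-\theta}$, where $\theta=1-d/d'$. The first part of \eqref{one} is now Morrey's inequality. The second follows from $|f(W)|\leq\int_W|Df|^d$ and H\"older's inequality.
\end{proof}

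Finally, let $H^s(E)$ be the Hausdorff content of $E$, that is, the infimum of $\sum(\diam Z)^s$ over all countable covers of $E$ by sets $Z$.

\begin{la}\label{glue}
Let $X_1,\dots,X_m$ be bounded domains with union $X$. Let $\phi$ be a function with $0\leq\phi(r)\leq r^s$ for $0<r\leq\diam X$. Suppose that $H^s(E\cap\overline{X_i})\geq\phi(\diam X_i)$ for all $i$. Then
\[
H^s(E\cap\overline X)\geq\inf\sum_j\phi(r_j),
\]
the infimum being over all covers of $X$ by at most $m$ closed balls of radii $6r_j$, with $r_j\leq\diam X$.
\end{la}
\begin{proof}
Cover $E\cap\overline X$ by sets $Z\subset\overline X$ with $\sum(\diam Z)^s<\infty$. Let $r_i$ be the largest of $\diam X_i$ and the diameters of those $Z$ that meet $\overline{X_i}$. These $Z$ contribute at least $\phi(r_i)$ to the sum, and they lie in $\overline{B(x_i,2r_i)}$, where $x_i\in X_i$. By Vitali's lemma, some of these balls are pairwise disjoint and cover $X$ when enlarged by the factor~$3$.
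\end{proof}

\section{Admissible balls}

\begin{defin}
A ball $Q=B(x,r)$ has {\it level} $t$ and {\it rise} $\nu>0$ if $u(x)=t+\nu$ and $u\leq t$ on some ball of radius $r/4$ contained in $Q$. It is {\it admissible} if, in addition, $u\leq t+2^{20}\nu$ on $4Q$.
\end{defin}

Such balls occur at points of maximum modulus. Let $0<\rho\leq1/500$, and choose $x$ with $|x-y|=e^{\tau+\rho}$ and $u(x)=h_y(\tau+\rho)$. Since $e^\rho\leq1+2\rho$, the ball
\begin{equation}\label{Q}
Q=B(x,4\rho e^\tau)
\end{equation}
has level $h_y(\tau)$ and rise $h_y(\tau+\rho)-h_y(\tau)$, and $4Q\subset B(y,e^{\tau+18\rho})$. To make it admissible we use a variant of Borel's growth lemma.

\begin{la}\label{select}
Let $y\in\R^d$, $\tau\in\R$ and $\delta=h_y(\tau+1)-h_y(\tau)$. There are an integer $l\geq0$ and an admissible ball $Q$, of radius $r$, level $t$ and rise $\nu$, such that $4Q\subset B(y,e^{\tau+2})$ and
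\[
r\geq\frac{c\,e^\tau}{(l+1)^2},\qquad \nu\geq c\,2^l\delta,\qquad h_y(\tau)\leq t\leq h_y(\tau)+\nu .
\]
\end{la}
\begin{proof}
For $j\geq0$ put $\tau_j=\tau+2j/(j+1000)$ and $\nu_j=h_y(\tau_{j+1})-h_y(\tau_j)$. The $\nu_j$ are bounded, so $2^{-j}\nu_j$ is maximal for some $j=l$. Let $Q$ be the ball \eqref{Q} for $\tau_l$ and $\rho=\tau_{l+1}-\tau_l$. Thus $t=h_y(\tau_l)$ and $\nu=\nu_l$.

Summing the inequalities $\nu_j\leq2^{j-l}\nu$ over $j<1000$, over $j<l$, and over $l\leq j<l+20$ gives, respectively,
\[
\delta\leq2^{1000-l}\nu,\qquad t-h_y(\tau)\leq\nu,\qquad h_y(\tau_{l+20})-t\leq2^{20}\nu .
\]
Since $\tau_l+18\rho\leq\tau_{l+20}<\tau+2$, the lemma follows.
\end{proof}

Next we show that a definite part of an admissible ball is filled by small balls, each of which is mapped over a ring. A sparse set of rings can be avoided.

\begin{la}\label{cells}
There are positive constants $\eta,\Lambda,\nu^*$, depending only on $d$ and $K$, with the following property. Let $Q$ be an admissible ball of radius $r$, level $t$ and rise $\nu\geq\nu^*$. Let $S$ be a set of at most $\eta\nu$ integers. Then there are at least $c\nu^d$ balls $B$, of a common radius at least $cr/\nu$, such that the balls $2B$ are pairwise disjoint and lie in $2Q$, and such that each $B$ satisfies
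\begin{equation}\label{cell}
f(B)\supset R_k\quad\text{and}\quad|f|\leq\Lambda e^k\ \text{ on }20B
\end{equation}
for some integer $k\in[t,t+2^{20}\nu]\setminus S$.
\end{la}
\begin{proof}
We may assume that $Q=B(0,1)$. Put $v=\max\{u-t,0\}$. Since $v(0)=\nu$ and $v\leq2^{20}\nu$ on $4Q$, Lemma~\ref{sub} gives
\[
\int_{\frac12Q}v\geq c_1\nu\quad\text{and}\quad\|\nabla v\|_{L^d(2Q)}\leq C\nu .
\]
Let $\alpha,\beta$ be large constants to be fixed below. Until then no other constant, apart from $\eta$ and $\nu^*$, depends on them. Put $\lambda=\alpha/\nu$, and choose $\nu^*$ so that $\lambda<1/80$.

For $z\in Q$ let $w(z)$ be the mean of $v$ over $B(z,\lambda)$, and let $g(z)$ be the $L^d$-norm of $\nabla v$ on $B(z,80\lambda)$. Then $w$ is of class $C^1$ and vanishes on a ball of radius $1/8$ in $Q$. Moreover,
\begin{equation}\label{w}
\int_Qw\geq c_1\nu,\qquad\int_Qg^d\leq C\alpha^d,\qquad
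\lambda|\nabla w(z)|\leq C\min\Bigl\{g(z),\osc_{B(z,\lambda)}v\Bigr\}.
\end{equation}

Let $P=\{a\in\R:|t+a-k|>\beta\text{ for all }k\in S\}$, and let $\psi(a)$ be the length of $P\cap[0,a]$. Then $\psi(a)\geq a-2\beta\eta\nu$. Choosing $\eta=c_1/(4\beta|Q|)$, we have $\int_Q\psi(w)\geq c_1\nu/2$. The Poincar\'e inequality for $\psi(w)$ now gives
\begin{equation}\label{grad}
\int_{\{z\in Q:\,w(z)\in P\}}|\nabla w|\geq c_2\nu .
\end{equation}
The points where $|\nabla w|<c_2\nu/(4|Q|)$ contribute at most $c_2\nu/4$ to this integral. By \eqref{w}, those where $g>T\alpha$ contribute at most
\[
C\lambda^{-1}(T\alpha)^{1-d}\int_Qg^d\leq CT^{1-d}\nu ,
\]
and we fix $T$ so that this is at most $c_2\nu/4$. Let $Y$ be the rest of the domain of integration in \eqref{grad}. On $Y$ we have $|\nabla w|\leq CT\nu$, and so $|Y|\geq c$.

Let $z\in Y$. By \eqref{w}, the oscillation of $v$ on $B(z,\lambda)$ is at least $c\alpha$. We fix $\alpha$ so that $c\alpha\geq\kappa$. Let $\mu\geq\kappa$ be the maximum of $v$ on $\overline{B(z,\lambda)}$. By \eqref{max} and the Poincar\'e inequality,
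\[
w(z)\leq\mu\leq\sup_{B(z,40\lambda)}v\leq w(z)+Cg(z)\leq w(z)+C_1T\alpha .
\]
We fix $\beta=C_1T\alpha+\kappa$. By Lemma~\ref{cover}, the ball $B=B(z,2\lambda)$ satisfies $f(B)\supset R_k$ for an integer $k\in[t+\mu-\kappa,t+\mu]$. Thus $t\leq k\leq t+2^{20}\nu$ and $|t+w(z)-k|\leq\beta$. Since $w(z)\in P$, we have $k\notin S$. Also $u\leq k+2\beta$ on $20B$.

It remains to let $z$ run through a maximal $8\lambda$-separated subset of $Y$. Such a set has at least $c\lambda^{-d}$ elements.
\end{proof}

We call a ball satisfying \eqref{cell} a {\it cell} of {\it index} $k$. Every cell satisfies the hypothesis of Lemma~\ref{dist}, with this fixed $\Lambda$.

\begin{la}\label{G}
There is $\sigma=\sigma(d,K)\in(0,\frac12)$ such that if $B$ is a cell of index $k$ and $y\in R_k$, then $f^{-1}(B(y,\sigma e^k))$ has a component $G\subset2B$ with $|G|\geq c|B|$.
\end{la}
\begin{proof}
Choose $x\in B$ with $f(x)=y$, and let $G$ be the component containing $x$. Suppose that $G\not\subset2B$. Then the component $V$ of $G\cap2B$ containing $x$ reaches $\partial(2B)$, so $B\subset B(x,2\diam V)$. By \eqref{dbl} we have $e^k\leq\diam f(B)\leq2C\sigma e^k$, which is false for small $\sigma$.

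Thus $G\subset2B$, and $f$ maps $G$ properly onto $B(y,\sigma e^k)$. Now apply \eqref{one} with $V=2B$ and $W=G$.
\end{proof}

The last lemma of this section provides the chains. From here on, constants may also depend on $\eps$.

\begin{la}\label{chain}
Suppose that \eqref{lower} holds and let $0<\eps<\frac12$. There is $L\geq2$ such that for each large integer $k$ there are a ball $D_k=B(y_k,\sigma e^k)$ with $y_k\in R_k$, and admissible balls $Q_1,\dots,Q_m$ with levels $t_i$ and rises $\nu_i$, with the following properties:
\begin{itemize}
\item[(a)] the balls $LQ_i$ lie in $D_k$, consecutive ones intersect, and their union has diameter at least $ce^k$;
\item[(b)] $m\leq C\log\bigl(k\,h(k+2)/h(k+1)\bigr)$;
\item[(c)] $\nu_i\geq h(k)^{1/2}$ and $h(k)\leq t_i\leq\nu_i^{1+2\eps}$;
\item[(d)] $Q_1$ has radius at least $ce^k(\log\nu_1)^{-2}$.
\end{itemize}
\end{la}
\begin{proof}
We first describe one step. Let $Q_i$ be a ball of radius $r_ie^k$, level $t_i$ and rise $\nu_i$. Let $y$ be the centre of a ball of radius $r_ie^k/4$ in $Q_i$ on which $u\leq t_i$. Put $e^\tau=Tr_ie^k$, where $T\geq2$, and let $\delta=h_y(\tau+1)-h_y(\tau)$. By \eqref{convex},
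\[
\nu_i\leq h_y(\tau)-t_i\leq C\delta\log T .
\]
Lemma~\ref{select} gives an integer $l$ and an admissible ball $Q_{i+1}$, of radius $r_{i+1}e^k$, with $4Q_{i+1}\subset9TQ_i$ and
\begin{equation}\label{step0}
r_{i+1}\geq\frac{cTr_i}{(l+1)^2},\qquad\nu_{i+1}\geq\frac{c\,2^l\nu_i}{\log T},\qquad t_i\leq t_{i+1}\leq t_i+C\nu_{i+1}\log T,
\end{equation}
where $c$ and $C$ do not depend on $T$. Since $2^l(l+1)^{-2}$ is bounded below, we can fix $T$ so large that always
\begin{equation}\label{step}
\nu_{i+1}r_{i+1}\geq2\nu_ir_i\quad\text{and}\quad\nu_{i+1}r_{i+1}^\eps\geq\nu_ir_i^\eps .
\end{equation}
Put $L=9T$. Then $LQ_{i+1}$ meets $LQ_i$ and lies in $L^2Q_i$.

To start, divide $[k,k+1]$ into $N\geq500$ equal intervals and select one on which $h$ increases most. Let $Q_0$ be the corresponding ball \eqref{Q} with $y=0$, and let $y_k$ be its centre. We choose $N$, independently of $k$, so that $L^2Q_0\subset\frac12D_k$. Then $r_0\geq c$ and $h(k)\leq t_0\leq h(k+1)$. By \eqref{convex}, $\nu_0\geq c\,h(k+1)/k$ for large $k$.

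Now repeat the step. As long as $LQ_i\subset D_k$, we have $r_i\leq1$ and $\nu_i\leq h(k+2)$. So \eqref{step} gives
\begin{equation}\label{pot}
h(k+2)\geq\nu_i\geq\nu_ir_i\geq c\,2^ih(k+1)/k\geq2^i .
\end{equation}
Hence there is a first $m$ with $LQ_{m+1}\not\subset D_k$. It satisfies $m\geq1$ and~(b).

The union of $LQ_1,\dots,LQ_m$ meets $\frac12D_k$, while $L^2Q_m\not\subset D_k$. Its diameter is therefore at least $\sigma e^k/(2L+2)$, which proves~(a).

By \eqref{pot} and \eqref{lower}, $\nu_i\geq h(k)^{1/2}$ and $\nu_i\geq k^{1/\eps}$ for large $k$. For $1\leq j\leq i$, \eqref{pot} gives $r_j\geq1/\nu_j$, so that $\nu_i\geq\nu_jr_j^\eps\geq\nu_j^{1-\eps}$ by \eqref{step}. Using \eqref{step0} and \eqref{pot} we obtain, for large $k$,
\[
t_i\leq h(k+1)+C\sum_{j=1}^i\nu_j\leq Ck\nu_i+C\nu_i^{1/(1-\eps)}\log\nu_i\leq\nu_i^{1+2\eps}.
\]
This proves (c). Finally, (d) follows from \eqref{step0} with $i=0$, since there $2^l\leq\nu_1$.
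\end{proof}

\section{Proof of Theorem~\ref{thm1}}

Fix $p\in(q-1,q)$ and $s$ with $1<s<(d+p)/(1+p)$. It suffices to obtain the lower bound $s$, since $s$ can be taken arbitrarily close to $1+(d-1)/q$. Choose $\eps\in(0,\frac12)$ so small that
\[
(1+3\eps)(q+\eps-p)<1\quad\text{and}\quad\gamma:=d-s-(1+3\eps)p(s-1)>0 .
\]
Constants may now also depend on $p$, $q$ and $s$. Our regular radii are given by the set
\[
\mathcal L=\{k\in\N:\log h(k+2)-\log h(k+1)\leq k^p\}.
\]
By \eqref{upper}, $\log h(t)\leq t^{q+\eps}$ for large $t$. So for large $X$ at most $CX^{q+\eps-p}$ integers in $[X,2X]$ lie outside $\mathcal L$. In particular, $\mathcal L$ has density~$1$.

Let $Q$ be one of the balls of Lemma~\ref{chain}, with level $t$ and rise $\nu$. For large $k$ we have $t+2^{20}\nu\leq\nu^{1+3\eps}$. Summing over dyadic intervals, we see that the set $S$ of integers in $[t,t+2^{20}\nu]\setminus\mathcal L$ has at most $C\nu^{(1+3\eps)(q+\eps-p)}\leq\eta\nu$ elements. Lemma~\ref{cells} thus provides cells in $2Q$ whose indices $k'$ lie in $\mathcal L$ and satisfy
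\begin{equation}\label{index}
h(k)\leq k'\leq\nu^{1+3\eps}.
\end{equation}

Fix a large $k_0\in\mathcal L$. No constant below depends on $k_0$. We define finite collections of domains, called {\it pieces} and {\it links}, of generation $n=0,1,\dots$. Each piece $U$ of generation $n$ will have an index $k\in\mathcal L$ such that $f^n$ maps $U$ properly onto $D_k$. Moreover, each of $U,f(U),\dots,f^{n-1}(U)$ will lie in the double of a cell. The only piece of generation $0$ is $D_{k_0}$.

Suppose that $U$ has been defined. For a domain $V\subset U$ and an open set $W\subset V$, applying \eqref{one} $n$ times gives
\begin{equation}\label{iter}
\begin{aligned}
\frac{\diam W}{\diam V}&\geq\Bigl(c\,\frac{\diam f^n(W)}{\diam f^n(V)}\Bigr)^{\theta^{-n}},\\
\frac{|W|}{(\diam V)^d}&\geq\Bigl(c\,\frac{|f^n(W)|}{(\diam f^n(V))^d}\Bigr)^{\theta^{-n}}.
\end{aligned}
\end{equation}
In this section the quotients on the right will always be bounded below by a constant. The resulting losses are then controlled by
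\[
\Gamma_n=\exp(C_0\theta^{-n}),
\]
where $C_0\geq1$ is a sufficiently large constant.

Let $Q_1,\dots,Q_m$ be the chain in $D_k$. Each component of $U\cap f^{-n}(LQ_i)$ is mapped properly onto $LQ_i$. We can therefore choose such components $V_1,\dots,V_m$ so that consecutive ones intersect. These are the links of $U$. Their union is connected, and Lemma~\ref{chain} and \eqref{iter} give
\begin{equation}\label{links}
m\leq Ck^p\quad\text{and}\quad\diam\bigcup_{i=1}^mV_i\geq\frac{\diam U}{\Gamma_n}.
\end{equation}

Let $V$ be a link, with $f^n(V)=LQ$, and let $\nu$ be the rise of $Q$. For each of the cells $B$ found in $2Q$, of index $k'$ say, Lemma~\ref{G} gives a domain $G\subset2B$ which $f$ maps properly onto $D_{k'}$. Choose one component $U'$ of $V\cap f^{-n}(G)$. This gives at least $c\nu^d$ disjoint domains, each with the properties required of a piece of generation $n+1$.

We keep the half of them with smallest volume, rounding up, and call these the {\it children} of $V$. The children of all links of generation $n$ are the pieces of generation $n+1$.

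A child satisfies $|U'|\leq C(\diam V/\nu)^d$. Since $f^{n+1}(U')$ is a ball, \eqref{iter} bounds $(\diam U')^d/|U'|$. Also, the images of the children under $f^n$ have total volume at least $c|LQ|$, by Lemmas~\ref{cells} and~\ref{G}. So \eqref{iter} yields
\begin{equation}\label{children}
\diam U'\leq\frac{\Gamma_{n+1}}{\nu}\diam V\quad\text{and}\quad\Bigl|\bigcup U'\Bigr|\geq\frac{(\diam V)^d}{\Gamma_n},
\end{equation}
where the union is over the children of $V$.

The factors $\Gamma_n$ are negligible compared with $\nu$. Indeed, by \eqref{index} and Lemma~\ref{chain}(c) we have $\nu^2\geq h^{n+1}(k_0)$. By \eqref{lower}, $\log h^{n+1}(k_0)\geq\theta^{-n-1}\log k_0$ for large $k_0$. Hence, for any fixed $a$,
\begin{equation}\label{big}
\nu\geq\Gamma_{n+1}^a\quad\text{for all }n\text{ and all links of generation }n,
\end{equation}
provided that $k_0$ is large. In particular, a child has at most half the diameter of its link.

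Let $E_N$ be the union of the closures of the links of generation $N$, and let $E=\bigcap_NE_N$. The sets $E_N$ are compact and decreasing.

\begin{la}\label{inA}
We have $E\subset A(f)$. If \eqref{ring} holds and $k_0$ is large, then $E\subset J(f)$.
\end{la}
\begin{proof}
By \eqref{convex}, $h(k)-1\geq h(k-1)$ for large $k$. So by \eqref{index} and induction, the index $k$ of a piece of generation $n$ satisfies $k-1\geq h^n(k_0-1)$. Since $|x|\geq e^{k-1}$ on $D_k$, we have $|f^n|\geq M^n(e^{k_0-1},f)$ on $E$ for all $n$.

If $U$ is a piece of generation $n$, then $f^n(U)$ contains a cell, and so $f^{n+1}(U)$ contains a ring $R_{k'}$. By \eqref{ring} and complete invariance, $U$ meets $J(f)$. The diameters of the pieces tend to $0$ and $J(f)$ is closed, so $E\subset J(f)$.
\end{proof}

\begin{la}\label{content}
If $k_0$ is large, then every link $V$ of generation $n\leq N$ satisfies
\[
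H^s(E_N\cap\overline V)\geq\frac{(\diam V)^s}{12^d\,\Gamma_n}.
\]
\end{la}
\begin{proof}
We use downward induction on $n$. If $n=N$, then $V\subset E_N$. Every cover of $V$ by subsets $Z$ of $V$ satisfies
\[
|V|\leq\sum(\diam Z)^d\leq(\diam V)^{d-s}\sum(\diam Z)^s,
\]
and the claim follows from \eqref{children}.

Suppose that the claim holds for generation $n+1$. Let $V$ be a link of generation $n$, with rise $\nu$, and let $U'$ be one of its children. By \eqref{links} and \eqref{index}, the number $m$ of links of $U'$ is at most $C\nu^{(1+3\eps)p}$. Their union is connected. So if it is covered by at most $m$ balls of radii $6r_j$, then $12\sum r_j\geq\diam U'/\Gamma_{n+1}$. By H\"older's inequality,
\[
\sum r_j^s\geq m^{1-s}\Bigl(\frac{\diam U'}{12\,\Gamma_{n+1}}\Bigr)^s.
\]
We apply Lemma~\ref{glue} with $\phi(r)=12^{-d}r^s/\Gamma_{n+1}$, and then use \eqref{children} and \eqref{big}. This gives
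\begin{align*}
H^s(E_N\cap\overline{U'})&\geq c\,\nu^{-(1+3\eps)p(s-1)}\,\Gamma_{n+1}^{-1-s}(\diam U')^s\\
&\geq c\,\nu^{\gamma}\,\Gamma_{n+1}^{-1-d}(\diam U')^d(\diam V)^{s-d}\\
&\geq(\diam U')^d(\diam V)^{s-d}.
\end{align*}

Now apply Lemma~\ref{glue} to the children of $V$, with $\phi(r)=r^d(\diam V)^{s-d}$. If balls of radii $6r_j$ cover the children, then $\sum(12r_j)^d\geq(\diam V)^d/\Gamma_n$ by \eqref{children}. This gives the claim for $V$.
\end{proof}

Taking $n=0$, we see that $H^s(E_N)$ is bounded below independently of $N$. Every open cover of $E$ covers some $E_N$. Hence $H^s(E)>0$ and $\dim E\geq s$. Together with Lemma~\ref{inA}, this proves Theorem~\ref{thm1}.

\section{Proofs of Corollary~\ref{cor1} and Theorem~\ref{thm2}}

\begin{proof}[Proof of Corollary~\ref{cor1}]
The first statement is a special case of Theorem~\ref{thm1}. For the second we verify \eqref{lower} and \eqref{ring}. Suppose that $u\leq a$ on a curve tending to $\infty$.

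For large $t$, the ball $B=B(0,e^t)$ contains a subarc $F$ of diameter at least $e^t/2$, and $\capa(F,2B)\geq c$. Lemma~\ref{mazya} gives $h(t)-a\leq(1-c)(h(t+1)-a)$. Thus $f$ has positive lower order; compare~\cite{RV}.

If \eqref{ring} fails for radii $r_j\to\infty$, then the maps $x\mapsto f(r_jx)$ on $\{1<|x|<2\}$ omit the infinite set $J(f)$. On the sphere $|x|=3/2$ their minimum moduli are bounded, while their maximum moduli tend to $\infty$. This contradicts Miniowitz's theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
By Theorem~\ref{thm1} we may assume that $f$ has infinite order. We repeat the construction of Section~4 with $\eps=1/4$ and two changes. First, we use only the first ball $Q_1$ of each chain. Second, we drop the set $\mathcal L$ and apply Lemma~\ref{cells} with $S=\Z\cap[t,t+\eta\nu/2]$. Then \eqref{index}, \eqref{iter}, \eqref{children}, \eqref{big} and Lemma~\ref{inA} remain valid, and in addition $k'\geq c\nu$.

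Let $x\in E$. Choose pieces and links $U_0\supset V_0\supset U_1\supset V_1\supset\cdots$ whose closures contain $x$, with indices $k_n$ and rises $\nu_n$. Then $c\nu_n\leq k_{n+1}\leq\nu_n^2$ and $\log k_{n+1}/\log k_n\to\infty$. By \eqref{iter}, Lemma~\ref{chain}(d) and the size of the cells,
\[
\log\frac{\diam U_j}{\diam V_j}\leq C\theta^{-j}\log\log\nu_j,\qquad
\log\frac{\diam V_j}{\diam U_{j+1}}\leq C\theta^{-j}\log\nu_j .
\]
Summing, we obtain
\begin{equation}\label{size}
\log(1/\diam V_n)\leq C\theta^{-n}(\log k_n+\log\log\nu_n).
\end{equation}

Since the order is infinite, there are arbitrarily large $\tau$ with $\log h(\tau)\geq\tau$. If $k_{n-1}<\tau\leq k_n$, then $\log k_{n+1}>k_{n-1}$, and so
\[
\frac{\log k_{n+1}}{\log k_n}\cdot\frac{\log k_n}{\log k_{n-1}}>\frac{k_{n-1}}{\log k_{n-1}} .
\]
The right side grows faster than any geometric sequence. Hence $\theta^n\log k_{n+1}/\log k_n\to\infty$ along a subsequence. Since $\log\nu_n$ also grows faster than any geometric sequence, \eqref{size} shows that $(\diam V_n)^d/\Gamma_n\geq\nu_n^{-o(1)}$ along this subsequence.

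For large $n$, each child of $V_n$ has diameter less than $\nu_n^{-1/2}$, and its closure meets $E$. By \eqref{children}, the $\nu_n^{-1/2}$-neighbourhood of $E\cap\overline{V_n}$ thus has volume at least $\nu_n^{-o(1)}$ along the subsequence. So the intersection of $E$ with any neighbourhood of $x$ has upper box dimension $d$. As $E$ is compact and $x\in E$ was arbitrary, $\dim_PE=d$ by \cite[Corollary~3.9]{Fal}.
\end{proof}

\section{Concluding remarks}

1. A quasiconformal homeomorphism $\varphi$ of $\R^d$ satisfies $|x|^{1/a}\leq|\varphi(x)|\leq|x|^a$ for some $a$ and all large $|x|$. So conditions \eqref{upper} and \eqref{lower} pass from $f$ to $\varphi\circ f\circ\varphi^{-1}$, and Theorem~\ref{thm1} gives
\[
\dim\varphi(I(f))\geq1+\frac{d-1}{q}
\]
for every such $\varphi$. In particular, the Julia sets of dimension $1+1/q$ in~\cite{Sta} cannot be mapped to sets of smaller dimension by any quasiconformal map of the plane.

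2. The main use of \eqref{lower} is in \eqref{big}, where the speed of escape has to outweigh the dilatation of the iterates. We do not know whether \eqref{lower} can be omitted. Nor do we prove here that the bound in Theorem~\ref{thm1} is attained when $d\geq3$ and $q>1$.

\end{document}
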